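# Linearity of B(3,3,3) and B(4,4,3), and BMW Algebras for the Complex Braid Groups B(e,e,3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a nine-dimensional representation of the complex braid group $B(e,e,3)$ for every $e\ge3$ and prove that it is faithful for $e=3$ and $e=4$. For $e=3$, this proves Neaime's conjecture that his Krammer representation $\rho_3$ is faithful. We also obtain the linearity of infinitely many of the interval Garside groups $B^{(k)}(e,e,n)$. Finally, we construct explicit Krammer representations of $B(e,e,3)$ and prove Neaime's conjecture on the structure of $\mathrm{BMW}(e,e,3)$, both for all $e\ge 3$.

**Keywords:** Complex Braid Groups, Garside Structures, Linearity, BMW Algebras, Krammer's Representations.

## 1 Introduction

We first fix the groups under study, then describe earlier work and state our results.

### 1.1 Complex braid groups and interval groups

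Let $e\ge2$, $n\ge3$ and $1\le k<e$. The group $B^{(k)}(e,e,n)$ has generators $t_i$ ($i\in\mathbb Z/e\mathbb Z$) and $s_3,\dots,s_n$. Its relations say that each sequence $t_i,s_3,\dots,s_n$ satisfies the braid relations of type $A_{n-1}$, and that $t_it_{i-k}$ does not depend on $i$. For $k=1$, this is the presentation of Corran and Picantin [CP] of the complex braid group $B(e,e,n)$ of [BMR].

Neaime [Ne, Chapter 3] proved that these groups are interval Garside groups. He also showed [Ne, §3.4.3] that $B^{(k)}(e,e,n)$ is the amalgamated product of $\gcd(e,k)$ copies of $B(e',e',n)$ over $\langle t_1t_0,s_3,\dots,s_n\rangle$, where $e'=e/\gcd(e,k)$.

### 1.2 Motivations and main results

Braid groups are linear [Kr1, Bi, Kr2], and so are the Artin–Tits groups of spherical type [CW, Di]. Marin [Ma1] conjectured the same for complex braid groups and proposed a candidate representation, defined by monodromy. In the infinite series, the question concerns the groups $B(e,e,n)$ with $e,n\ge3$. To our knowledge, none of these was known to be linear. For recent results in rank two, see [Go].

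Building on [CGW, Ch], Neaime defined an algebra $\mathrm{BMW}(e,e,n)$. By computer, he extracted from it a representation $\rho_3$ of $B(3,3,3)$ of dimension $9$ and a representation $\rho_4$ of $B(4,4,3)$ of dimension $12$. He conjectured that they are faithful [Ne, Conjecture 5.4.1].

**Theorem A.** *For $e\in\{3,4\}$, there is an explicit injective homomorphism $B(e,e,3)\to GL_9(\mathbb Z[\sigma,\pi^{\pm1}])$, where $\sigma,\pi$ are indeterminates. Moreover, $\rho_3$ is faithful.*

**Theorem B.** *The group $B^{(k)}(e,e,n)$ is linear if $e'=2$ and $n\ge3$, or if $e'\in\{3,4\}$ and $n=3$.*

Our third result is [Ne, Conjecture 5.4.2], which rested on computations for $e\le6$. For analogous results on Brauer–Chen algebras, see [Ma2, An].

**Theorem C.** *Let $e\ge3$ and $\mathbb K=\overline{\mathbb Q(m,l)}$. Put $e^*=e$ for $e$ odd and $e^*=e/2$ for $e$ even. Over $\mathbb K$, the algebra $\mathrm{BMW}(e,e,3)$ is semisimple and isomorphic to $H(e,e,3)\times\mathcal M_{3e}(\mathbb K)^{e^*}$, where $H(e,e,3)$ is the Hecke algebra.*

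We do not prove that $B(e,e,n)$ is linear for the other pairs $e,n\ge3$. The faithfulness of $\rho_4$ also remains open, since our representation of $B(4,4,3)$ is a different one.

The strategy for Theorem A is Krammer's [Kr1, Kr2]: set one parameter to zero on a positive monoid and find invariant cones. We use the dual generators of Bessis and Corran [BC]. Our modules are modelled on those of the cyclotomic BMW algebras [HO, WY], but we verify all relations directly. Theorem B uses conjugation by a generic centralizing matrix, a method going back to Shalen [Sh]; see also [DT].

## 2 A nine-dimensional representation of B(e,e,3)

In this section $e\ge3$ is arbitrary. We write $s=s_3$, $D=t_1t_0$ and $\delta=Ds$.

### 2.1 Dual generators

Define *atoms* $a_p$ ($p\in\mathbb Z/2e\mathbb Z$) and $b_p$ ($p\in\mathbb Z/2\mathbb Z$) by
$$a_{2i}=t_i,\qquad a_{2i+1}=s^{-1}t_is,\qquad b_0=s,\qquad b_1=\delta s\delta^{-1}.$$

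**Lemma 2.1.** *We have $\delta a_p\delta^{-1}=a_{p+3}$, $\delta b_p\delta^{-1}=b_{p+1}$, and*
$$a_{p+1}a_p=a_pb_p=b_pa_{p+1},\qquad a_{p+2}a_p=a_pa_{p-2},\tag{1}$$
$$\delta=a_{p+2}a_{p+1}a_p=b_{p+1}a_{p+2}a_p.\tag{2}$$

*Proof.* We have $Dt_i=t_{i+2}D$ and $sDs\,t_i=st_{i+1}st_is=t_{i+1}\,sDs$. These give the first formula. They also show that $sDs$ commutes with $D$, so $\delta^2$ commutes with $s$. For $p$ even, (1) and the first equality of (2) follow from the definitions. Conjugation by $\delta$ gives them for $p$ odd, and the last equality follows from (1). ∎

We call a pair of atoms $(r',r)$ *linked* if $r'r$ is one of the words in (1). Let $M$ be the monoid generated by the atoms. It satisfies $\delta M=M\delta$. Let $\ell$ be the homomorphism to $\mathbb Z$ sending each atom to $1$. By (2) and induction on $\ell$, every element of the group has the form
$$\delta^{-k}b,\qquad k\in\mathbb Z,\quad b\in M\setminus\delta M.\tag{3}$$

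### 2.2 The matrices

Put $\gamma=1+2\cos(360^\circ/e)$, $\mu=\sigma+\gamma$ and $\nu=\mu+\gamma\pi$. Let $V$ be the free $\mathbb Z[\gamma][\sigma,\pi]$-module with basis $x_0,\dots,x_5,y_0,y_1,z$. Extend the indices to $\mathbb Z$ by
$$y_{p+2}=y_p,\qquad x_{p+3}=x_{p-3}+\gamma(x_{p+1}-x_{p-1}).$$
Let $R$ raise the indices of $x_p$ and $y_p$ by one and fix $z$. The roots of $X^3-\gamma X^2+\gamma X-1$ are $1,\zeta_e,\zeta_e^{-1}$, so $R^{2e}=1$. Set
$$\tilde x_p=x_{p+2}+(1-\gamma)x_p+x_{p-2},\qquad z_p=z-\sigma(x_p+x_{p-1}+x_{p-2})+\mu\sigma x_p+\mu y_{p+1}.$$
The vector $\tilde x_p$ is fixed by $R^2$. Define $A$ on the basis $x_{-3},\dots,x_2,y_0,y_1,z_{-1}$ by $Ax_0=\pi^2x_0$ and
$$\begin{aligned}
Ax_{-1}&=y_1,& Ay_1&=\sigma y_1-\pi x_{-1}+\sigma\pi x_0,\\
Ay_0&=x_1,& Ax_1&=\sigma x_1-\pi y_0+\sigma\pi x_0,\\
Ax_{-2}&=x_2,& Ax_2&=\sigma x_2-\pi x_{-2}+\nu\pi x_0,\\
Ax_{-3}&=z_0,& Az_{-1}&=-\pi x_{-3}+\mu\pi x_{-1}+\mu x_1=-\pi x_3+\sigma\pi x_{-1}+\nu x_1.
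\end{aligned}$$
Define $B$ by
$$Bx_{2i+1}=x_{2i},\qquad Bx_{2i}=\sigma x_{2i}-\pi x_{2i+1}+\sigma\pi y_0,\qquad By_0=\pi^2y_0,$$
$$By_1=z+\sigma y_1+(\sigma^2-\gamma\pi)y_0-\sigma\tilde x_1,\qquad Bz=\sigma\tilde x_0-\pi y_1+(\sigma^2\pi-\mu\pi^2)y_0.$$
These formulas respect the recurrence, and $B$ commutes with $R^2$. Write $A_p=R^pAR^{-p}$ and $B_p=R^pBR^{-p}$.

**Proposition 2.2.** *After inverting $\pi$, there is a representation $\rho$ of $B(e,e,3)$ on $V$ with $\rho(a_p)=A_p$, $\rho(b_p)=B_p$ and $\rho(\delta)=\pi^2R^3$.*

*Proof.* The operator $R^{-1}A$ acts as follows:
$$\begin{gathered}
x_{-1}\mapsto y_0\mapsto x_0\mapsto\pi^2x_{-1},\\
x_{-2}\mapsto x_1\mapsto\sigma x_0-\pi y_1+\sigma\pi x_{-1}\mapsto\pi^2x_{-2},\\
x_{-3}\mapsto z_{-1}\mapsto-\pi x_2+\sigma\pi x_{-2}+\nu x_0\mapsto\pi^2x_{-3}.
\end{gathered}$$
Hence $(R^{-1}A)^3=\pi^2$, that is, $A_{p+2}A_{p+1}A_p=\pi^2R^3$. In particular $\det A=\pm\pi^6$.

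Next, the recurrence and the identity
$$z_0-z_{-1}=\sigma(x_{-3}-x_0)+\mu\sigma(x_0-x_{-1})+\mu(y_1-y_0)\tag{4}$$
give $A_1x_{-3}=-\pi x_{-1}+\mu\pi x_1+\mu x_3$ and $A_1z_{-1}=\sigma y_0-\pi x_{-2}+\sigma\pi x_{-1}$. Substitution now shows that $BA_1$ and $A_1A_0$ both take the following values.

| $v$ | image of $v$ |
|---|---|
| $x_0,\ x_1,\ y_0$ | $\pi^2y_0,\ \pi^2x_0,\ \pi^2x_1$ |
| $x_{-1},\ z_{-1}$ | $x_2,\ \pi^2x_{-1}$ |
| $y_1$ | $\sigma x_2-\pi x_3+\sigma\pi y_0$ |
| $x_{-2}$ | $\sigma x_2-\pi y_1+\sigma\pi x_1$ |
| $x_2$ | $\sigma(\sigma x_2-\pi y_1+\sigma\pi x_1)-\pi z_1+\nu\pi y_0$ |
| $x_{-3}$ | $-\pi x_{-2}+\mu\pi x_0+\mu x_2$ |

Thus $B_pA_{p+1}=A_{p+1}A_p$, and so $A_{p+2}A_p=\pi^2B_{p+1}^{-1}R^3=\pi^2R^3B_p^{-1}$. This product depends only on the parity of $p$, and it gives $A_pB_p=A_{p+1}A_p$. Finally, for $p$ even,
$$BA_pB=BA_{p+1}A_p=A_pBA_p.$$
So $t_i\mapsto A_{2i}$, $s\mapsto B$ respects the presentation and has the stated values. ∎

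From (4) we also get
$$Az_0\equiv\sigma z_0-\pi x_{-3}\pmod{\pi x_0}.\tag{5}$$

## 3 Invariant cones

This section contains the positivity argument. It does not involve the group.

### 3.1 Polygons

We order $\mathbb R((\sigma))$ by the sign of the lowest nonzero coefficient. All letters denoting coefficients below lie in $\mathcal O=\mathbb R[[\sigma]]$, and a bar denotes the constant term.

**Definition 3.1.** Let $n\in\{3,4\}$. An *$n$-gon* is an $\mathbb R((\sigma))$-space with *vertices* $v_j$ ($j\in\mathbb Z/n\mathbb Z$), a vector $w$ and linear forms $\varphi_j$, such that:

- $(v_0,v_1,v_2,w)$ is a basis, and $v_0+v_2=v_1+v_3$ if $n=4$;
- $\varphi_j(v_{j-1})=1$, $\varphi_j(v_j)=0$, $\varphi_j(v_{j+1})=\sigma$, and $\varphi_j(w)\equiv\sigma\pmod{\sigma^2}$.

For $n=4$ it follows that $\varphi_j(v_{j+2})=1+\sigma$. Let $L$ be the $\mathcal O$-span of the basis, and put
$$[c,p,N]_j=cv_{j+1}+\sigma pv_{j+2}+Nw.$$
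For $n=3$, put $g_j=w+v_j-\sigma v_{j+1}$ and $\Sigma=v_0+v_1+v_2$. For $n=4$, put $\Sigma=v_0+v_2$.

**Definition 3.2.** A vector is *basic* if it is of one of the following types.

- $S_i(j)$, for $i=0,1,2$: the vectors $\sigma^{-i}uv_j+[c,p,N]_j$ with $\bar u>0$ and $\bar c+\bar p+\bar N>0$. For $i=0$ we also require $\bar c>0$ and $\bar N\ge0$. For $i=1$ we also require $\bar c\ge0$.
- $P$: the vectors $v=Nw+\sigma\sum_jc_jv_j$ such that $N$ and all the $\sigma^{-1}\varphi_j(v)$ have positive constant terms.
- $Q(j)$, only for $n=3$: the vectors $Nw+uv_j+\sigma pv_{j+1}+\sigma qv_{j+2}$ with $\bar N>0$, $\bar u>0$, $\bar p+\bar N\ge0$ and $\bar q+\bar N>0$.

Let $\mathcal C$ be the set of positive linear combinations of vertices and basic vectors that involve at least one basic vector.

The set $\mathcal C$ is unchanged by a cyclic renumbering of the vertices.

**Lemma 3.3.**

(a) *Every $\varphi_j$ is positive on $\mathcal C$.*

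(b) *Let $g$ be $w$ or some $g_j$, and let $\bar u>0$. Let $v\in L$ be congruent modulo $\sigma$ to a nonnegative real combination of $w$ and the vertices. Then $ug+\sigma v\in\mathcal C$.*

(c) *If $\bar u>0$, $\bar q>0$ and $\bar c\ge0$, then $uv_j+\sigma(qv_{j-1}+cv_{j+1}+Nw)+\sigma^2L\subset\mathcal C$.*

*Proof.* (a) The forms are nonnegative on the vertices, and positive on type $P$ by definition.

On $S_i(j)$ we have $\varphi_j\equiv\sigma(c+p+N)$ modulo $\sigma^2$ and $\varphi_{j-1}\equiv\sigma^{1-i}u+c$ modulo $\sigma$. The other forms have leading term $\sigma^{-i}\bar u$, except that $\varphi_{j+2}$ has leading term $\bar u+\bar c$ when $i=0$ and $n=4$.

On $Q(j)$, the leading terms of $\varphi_j,\varphi_{j+1},\varphi_{j+2}$ are $\sigma(\bar q+\bar N)$, $\bar u$ and $\sigma(\bar u+\bar p+\bar N)$.

(b) The vectors of $w+\sigma^2L$ have type $P$, and those of $g_j+\sigma^2L$ have type $Q(j)$. The claim follows by scaling and adding nonnegative multiples of $w$ and the vertices.

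(c) Subtract $\sigma\bar cv_{j+1}+(\sigma q-K\sigma^2)v_{j-1}$, where $K$ is real. What remains is $\sigma$ times a vector $\sigma^{-1}u'v_j+[\sigma c',p'+K,N']_j$, where $\bar u'=\bar u$ and $p',N'$ do not depend on $K$. This has type $S_1(j)$ for $K$ large. ∎

### 3.2 Three kinds of maps

We consider linear maps $f$ from an $n$-gon to an $n'$-gon, with the same notation on both sides.

**Kind I.** Here
$$fv_0=u_0v_0,\quad fv_1=\sigma v_1,\quad fv_2=w+\epsilon(v_1-\sigma v_2),\quad fw=\sigma\bigl(u_1v_0+[\chi,-\alpha,\beta]_0\bigr),$$
where $\bar u_0=\bar u_1=1$ and $(\epsilon;\bar\chi,\bar\alpha,\bar\beta)$ is $(0;1,1,1)$, $(0;1,2,2)$ or $(1;2,2,1)$. At most one of $n,n'$ is $4$. If one of them is, only the first quadruple is allowed and $u_0=1$. In particular $fv_3=g_0$ if $n=4$.

**Kind II.** Here $n=n'$, $fv_j=v_j$ for all $j$, and $fw\in\sigma\Sigma+\sigma^2L$.

**Kind III.** Here $n=n'=3$ and
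$$fv_0=g_0,\quad fv_1=v_1,\quad fv_2=(1+\sigma)v_2,\quad fw\in\sigma(g_0+v_1+2v_2)+\sigma^2L.$$

**Proposition 3.4.** *A map of any of these kinds sends $\mathcal C$ into $\mathcal C$.*

*Proof.* Each vertex goes to $w$, to some $g_j$, or to a positive multiple of a vertex. It therefore suffices to show that $fv\in\mathcal C$ for $v$ basic. We refer to the parts of Lemma 3.3 as (b) and (c).

*Case 1: kind I.* We have
$$f[c,p,N]_0=\sigma\bigl(u_1Nv_0+[c',p',N']_0\bigr),\qquad (c',p',N')=(c+\epsilon p+\chi N,\ -\epsilon p-\alpha N,\ p+\beta N).$$
Modulo $\sigma$, the sum of the three entries is preserved. Also, $\bar c'$ equals $\bar c+\bar N$ or $(\bar c+\bar p+\bar N)+\bar N$.

- Vectors of types $P$ and $Q(1)$ have the form $\sigma qv_0+[c,p,N]_0$. Here $\bar N$, $\bar q+\bar N$ and $\bar c+\bar p+\bar N$ are positive, while $\bar c$ and $\bar p+\bar N$ are nonnegative. Hence $\sigma^{-1}fv$ has type $S_0(0)$.

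- Vectors of types $S_0(0)$ and $Q(0)$ have the form $uv_0+[c,p,N]_0$ with $\bar c,\bar N\ge0$ and $\bar c+\bar p+\bar N>0$. Hence $\sigma^{-1}fv$ has type $S_1(0)$.

- For types $S_1(0)$ and $S_2(0)$, the vector $\sigma^{-1}fv$ is the sum of a vector of type $S_2(0)$ and a nonnegative multiple of $v_0$.

- For type $Q(2)$, we have $fv\in u\,fv_2+\sigma((p+N)v_0+N\chi v_1+N\beta w)+\sigma^2L$. Apply (b).

- For type $S_i(-1)$, we have $\sigma^ifv\in u\,fv_{-1}+\sigma^icu_0v_0+\sigma^iN\,fw+\sigma^2L$. Apply (b), after removing the positive term $cu_0v_0$ if $i=0$.

- For type $S_i(2)$ with $n=4$, we have
$$\sigma^ifv\in uw+\sigma^icg_0+\sigma^{i+1}\bigl((p+N)v_0+Nv_1+Nw\bigr)+\sigma^2L.$$
This has type $Q(0)$ if $i=0$, and (b) applies if $i\ge1$.

- For type $S_i(1)$, we have
$$fv\in\sigma^{1-i}uv_1+c\,fv_2+\sigma\bigl((p+N)v_0+\chi Nv_1+\mathcal Ow\bigr)+\sigma^2L.$$
If $i=2$, this has type $S_1(1)$, with entries congruent to $(0,p+N,c)$. If $i=1$ and $\bar c=0$, apply (c) with $j=1$.

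  Otherwise $i\le1$ and $\bar c>0$. After removing a positive multiple of $v_1$ when $i=1$, we get a vector of
$$c\,fv_2+\sigma\bigl((p+N)v_0+u'v_1+\mathcal Ow\bigr)+\sigma^2L,\qquad\bar u'>0.$$
For $\epsilon=1$ it has type $Q(1)$. For $\epsilon=0$ it has type $P$, because the constant terms of the $\sigma^{-1}\varphi_j$ are among $\bar c$, $\bar c+\bar u'$, $\bar c+\bar p+\bar N$ and $\bar c+\bar p+\bar N+\bar u'$.

*Case 2: kind II.* Type $S_i(j)$ is preserved, the entries becoming $(c,p+N,0)$ modulo $\sigma$. For type $Q(j)$, apply (c).

For type $P$, the reduction of $\sigma^{-1}fv$ modulo $\sigma$ lies in the real span of the vertices, and every $\bar\varphi_j$ is positive on it. The $\bar\varphi_j$ define the facets of the real cone spanned by the vertices. So $\sigma^{-1}fv=\sum u_jv_j+\sigma N'w$ with all $\bar u_j>0$. Now (c) applies after removing positive multiples of vertices.

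*Case 3: kind III.*

- For types $P$ and $Q(1)$, all four coordinates of $fv$ are positive.
- For type $Q(0)$, we have $fv\in ug_0+\sigma(Ng_0+(p+N)v_1+(q+2N)v_2)+\sigma^2L$. Apply (b).
- For type $Q(2)$, we have $fv\in(u+\sigma\mathcal O)v_2+\sigma((p+N)g_0+(q+N)v_1)+\sigma^2L$. Apply (c).
- For type $S_i(0)$ with $i\ge1$, we have $\sigma^ifv\in ug_0+\sigma^icv_1+\sigma^2L$. Apply (b).
- Types $S_0(0)$, $S_i(1)$ and $S_i(2)$ are preserved. Modulo $\sigma$, their entries become $(c,p+2N,u)$, $(c,p+N,0)$ and $(c,p+N-c,c)$, respectively. ∎

## 4 Faithfulness and linearity

We apply these cones to $\rho$, and then pass to the groups $B^{(k)}(e,e,n)$. In §4.1 and §4.2 we assume $e\in\{3,4\}$, so that $\gamma=e-3$.

### 4.1 The monoid action at π = 0

The matrices $A_p,B_p$ are polynomial in $\pi$. Setting $\pi=0$, we obtain an action of $M$ on $\mathbb R((\sigma))^9$. We write $x(a_p)=x_p$ and $x(b_p)=y_p$.

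To each atom $r$ we attach a subspace $W(r)$.

- $W(a_0)$ has vertices $(v_0,v_1,v_2)=(y_1,x_1,x_2)$, and $w=Ax_3=z_0-\gamma y_1+\gamma\sigma x_1$.
- $W(b_0)$ has the $e$ vertices $v_j=x_{2j}$, and $w=By_1$.
- $W(a_q)=R^qW(a_0)$ and $W(b_1)=R^{-1}W(b_0)$, with the transported data.

The operator $R^2$ only renumbers the vertices of $W(b_0)$ cyclically. The vertices of $W(r)$ are the $x(r')$ such that $(r',r)$ is linked.

In the notation of $W(a_0)$, the operator $A$ sends
$$x_{-3},\,x_{-2},\,x_{-1},\,x_0,\,x_1,\,x_2,\,x_3,\,x_4\quad\text{to}\quad z_0,\,v_2,\,v_0,\,0,\,\sigma v_1,\,\sigma v_2,\,w,\,(1+\gamma\sigma)v_2.\tag{6}$$
Here $z_0=w$ if $e=3$, and $z_0=g_0$ if $e=4$. Moreover,
$$R^qw=z+\sigma y_{q+1}+\sigma\bigl(\gamma x_{q+1}+(\mu-1)x_q-x_{q-1}-x_{q-2}\bigr).\tag{7}$$
By (5) we have $Aw=\sigma w$, and $Az_{-1}=\mu x_1$ gives $AR^{-1}w=\sigma x_1$. When $q\equiv q'\pmod 2$, the difference $R^qw-R^{q'}w$ is a combination of the $x_p$. So (6) and (7) give every $AR^qw$, as well as $Az$.

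**Lemma 4.1.** *The spaces $W(r)$ are polygons, for forms $\varphi_j$ such that the following hold.*

1. *The atom $r$ acts on $W(r)$ as multiplication by $\sigma$.*
2. *If $(r',r)$ is linked and $x(r')=v_j$, then $r'v=\varphi_j(v)\,x(r'')$ for $v\in W(r)$, where $r''r'r=\delta$.*
3. *In every other case, $r'$ maps $W(r)$ to $W(r')$ by a map of kind I, II or III, after cyclic renumbering.*

*Proof.* Conjugating by powers of $R$, we may take $r\in\{a_0,b_0\}$ in the first two statements. The first is then immediate from the formulas. For the second:

- $b_1$ sends $(y_1,x_1,x_2,w)$ to $(0,\sigma,1,\sigma+\gamma\sigma^2)\cdot x_1$;
- $a_1$ sends it to $(1,0,\sigma,\sigma)\cdot x_2$;
- $a_2$ sends it to $(\sigma,1,0,\sigma)\cdot y_1$;
- $a_0$ sends $(x_{-2},x_0,x_2,By_1)$ to $(1,0,\sigma,\sigma)\cdot x_2$.

These values define forms $\varphi_j$ as in Definition 3.1.

Up to conjugation by powers of $R$, the remaining pairs are those in the table. Images are written in the notation of $W(r')$. The last column gives the vertices of the source and of the target that become $v_0$ after renumbering.

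| $r',r$ | images of $v_0,v_1,v_2$ | $\sigma^{-1}\times$ image of $w$ | kind | start |
|---|---|---|---|---|
| $a_0,a_1$ | $v_1,\ \sigma v_2,\ w$ | $w-\sigma v_0+(1-\sigma+\sigma^2)v_1+(1+\gamma\sigma)v_2$ | I | $0,1$ |
| $a_0,a_2$ | $\sigma v_0,\ w,\ (1+\gamma\sigma)v_2$ | $(1+\gamma)(w-\sigma v_1)+v_0+(1-\sigma+\mu\sigma)v_2$ | I | $2,2$ |
| $a_0,a_3$ ($e=4$) | $v_1,\ (1+\sigma)v_2,\ g_0$ | $g_0+v_1+2v_2+\sigma(w-v_0-v_1)$ | III | $2,0$ |
| $a_0,a_4$ ($e=4$) | $\sigma v_0,\ g_0,\ v_2$ | $w+2v_0-2\sigma v_1+(1+\sigma^2)v_2$ | I | $2,2$ |
| $a_0,a_{-3}$ | $v_1,\ v_2,\ v_0$ | $(1-\sigma)\Sigma+\sigma z_0$ | II | $0,1$ |
| $a_0,b_1$ | $v_0,\ \sigma v_1,\ w$ | $w+(1-\sigma+\sigma^2)v_0+(1-\gamma\sigma)v_1-\sigma v_2$ | I | $0,0$ |
| $b_0,a_0$ | $w,\ v_0,\ \sigma v_1$ | $w+(1-\sigma+\sigma^2)v_0+(1+\gamma\sigma)v_1-\sigma v_2$ | I | $1,0$ |
| $b_0,b_1$ | $v_{-1},\ v_0,\ v_1$ | $(1-\sigma)\Sigma+\sigma w$ | II | $1,0$ |

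∎

We write $\mathcal C(r)$ for the cone of $W(r)$.

### 4.2 Faithfulness

**Proposition 4.2.** *If $b\in M\setminus\delta M$, then $\rho(b)$ is nonzero modulo $\pi$.*

*Proof.* This is clear for $b=1$. For $b\ne1$, we show by induction on $\ell(b)$ that the image of $b$ at $\pi=0$ contains a vector $v$ satisfying one of these conditions:

(i) $v\in\mathcal C(r)$ for an atom $r$ with $b\in rM$;

(ii) $v=x(r)$ for an atom $r$ with $rb\in\delta M$.

Such a vector is nonzero, by Lemma 3.3(a) in case (i). If $b$ is an atom, take $v=w$. Now suppose that $r'b\notin\delta M$ for an atom $r'$. Then $b\notin\delta M$, so $b$ has such a vector $v$.

*Case 1: $v$ satisfies (i).* If $(r',r)$ is linked, Lemmas 4.1 and 3.3(a) show that $r'v$ is a nonzero multiple of $x(r'')$. Since $r''r'b\in\delta M$, condition (ii) holds for $r'b$. Otherwise $r'v\in\mathcal C(r')$, by Lemma 4.1 and Proposition 3.4.

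*Case 2: $v$ satisfies (ii).* Then $r'\ne r$. Suppose first that $r$ and $r'$ both occur in factorizations (1) of the same element $u$. We can write $u=r''r'=r'''r$ with atoms $r'',r'''$. By (6) and the definitions of $A$ and $B$, the vector $r'x(r)$ is a nonzero multiple of $x(r'')$. Also $r''r'b=r'''rb\in\delta M$, so (ii) holds for $r'b$.

Up to conjugation by powers of $R$, the remaining pairs $(r',r)$ are $(a_0,a_{\pm3})$ and $(b_0,b_1)$. For these, $r'x(r)$ is $w$ or $g_0$, so (i) holds. ∎

**Theorem 4.3.** *Let $e\in\{3,4\}$. If $\rho(g)$ is unipotent, then $g=1$. In particular, $\rho$ is faithful.*

*Proof.* Recall that $\rho(\delta)=\pi^2R^3$ with $R\in GL_9(\mathbb Z)$. By Proposition 4.2, for an element written as in (3), the least $\pi$-adic valuation of an entry of its matrix is $-2k$.

Let $\rho(g)$ be unipotent. Its determinant shows that $\ell(g)=0$. Write $g^j=\delta^{-k_j}c_j$ as in (3), so that $\ell(c_j)=3k_j$. The matrices $\rho(g)^j$ are integer combinations of finitely many matrices, so the $k_j$ are bounded above. Hence $g$ has finitely many powers.

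A unipotent matrix of finite order is the identity, so $\rho(g)=1$. Then $k_1=0$ and $\ell(c_1)=0$, which gives $g=1$. ∎

This is the first assertion of Theorem A. The second is proved in §5.4.

### 4.3 The groups $B^{(k)}(e,e,n)$

**Lemma 4.4.** *Let $\varrho:G\to GL_N(\mathbb F)$ be a representation in characteristic zero such that $\varrho(g)$ is unipotent only for $g=1$. Let $H$ be the fixed subgroup of an automorphism $\vartheta$ of $G$. Then the amalgamated product of finitely many copies of $G$ over $H$ is linear.*

*Proof.* Let $u,\tau$ be indeterminates. Over $\mathbb F(u,\tau)$, consider the representation
$$\bigl(\Lambda^N(\varrho\oplus\varrho\vartheta)\otimes(\det\varrho\vartheta)^{-1}\bigr)\oplus\mathbf 1.$$
Let $\xi$ have as components the top exterior power of $a\mapsto(a,a)$ and $1$. Let the form $\eta$ have as components the top exterior power of $(a,b)\mapsto ub-a$ and $-(u-1)^N$. Both are fixed by $H$, and
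$$\eta(g\xi)=\det\bigl(u-\varrho(\vartheta(g)^{-1}g)\bigr)-(u-1)^N.$$
This vanishes exactly for $g\in H$. So $J=\xi\otimes\eta$ commutes with $H$ and satisfies $J^2=0$.

Let the $j$-th copy of $G$ act by $g\mapsto(1+j\tau J)g(1-j\tau J)$. This defines a representation of the amalgam. Consider $h=g_1\cdots g_r$, where $g_i\notin H$ lies in copy $j_i$ and $j_i\ne j_{i+1}$. The coefficient of $\tau^{r-1}$ in $\eta(h\xi)$ is
$$\prod_{i<r}(j_{i+1}-j_i)\prod_{i\le r}\eta(g_i\xi)\ne0.$$
Since $\eta(\xi)=0$, the element $h$ acts nontrivially. Thus the kernel lies in $H$. Taking the direct sum with the representation equal to $\varrho$ on every copy gives a faithful representation. ∎

*Proof of Theorem B.* Let $G=B(e',e',n)$, and let $\vartheta$ send $t_i$ to $t_{i+1}$ and fix the $s_j$. We first check that its fixed subgroup is $H=\langle t_1t_0,s_3,\dots,s_n\rangle$.

The Garside element of the Corran–Picantin monoid lies in $H$, so it suffices to consider fixed elements of that monoid. If some $t_i$ left-divides such an element, then all the $t_j$ do, and hence so does their least common multiple $t_1t_0$. Induction on the length gives the claim.

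By §1.1, it remains to find $\varrho$ as in Lemma 4.4. For $n=3$ and $e'\in\{3,4\}$, use Theorem 4.3.

For $e'=2$, the group $G$ is the Artin–Tits group of type $D_n$, where $D_3=A_3$. Let $\varrho$ be its faithful representation from [CW]. By [CW, §5], if the powers of the parameter $t$ in $\varrho(g)$ range from $t^a$ to $t^b$, then the word length of $g$ in the simple elements and their inverses is $\max(b-a,b,-a)$. If $\varrho(g)$ is unipotent, the powers of $g$ therefore have bounded length. So $g$ has finite order, $\varrho(g)=1$, and $g=1$. ∎

## 5 BMW algebras and Krammer's representations for B(e,e,3)

In this section $e\ge3$ is again arbitrary. We construct $e^*$ simple modules of dimension $3e$, and show that the only other simple modules are those of the Hecke algebra.

### 5.1 The algebra

Write $m=v-v^{-1}$ and $d=1-(l-l^{-1})/m$. Put $(\kappa,\varepsilon)=(l^{-1},1)$ for $e$ odd, and $\kappa=(lv)^{-1}$, $\varepsilon=1+\kappa$ for $e$ even. Set
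$$E_i=\tfrac lm(t_i^2+mt_i-1),\qquad F=\tfrac lm(s^2+ms-1).$$
Definitions 5.2.1 and 5.2.2 of [Ne], rewritten in terms of $D$, describe $\mathcal A=\mathrm{BMW}(e,e,3)$ as the quotient of $\mathbb KB(e,e,3)$ by the following relations.

- (R1) $sF=l^{-1}F$, $\;E_isE_i=lE_i$ and $Ft_iF=lF$.
- (R2) $E_iD^jE_i=\varepsilon E_i$, for $0<2j<e$ if $e$ is odd, and for $0<2j\le e/2$ if $e$ is even.
- (R3) For $e$ even: $D^{e/2}E_i=\kappa E_i$, and $E_0hE_1=E_1hE_0=0$ for each alternating word $h$ in $t_0,t_1$ of length less than $e$.

We use the standard consequences of (R1) ([CGW]; [Ne, Proposition 5.1.2]):
$$t_i^{-1}=t_i+m-mE_i,\qquad E_i^2=dE_i,\qquad st_iF=E_ist_i=E_iF.$$
They also hold with $(t_i,E_i)$ and $(s,F)$ exchanged. They imply $t_is^2t_iF=F$ and $st_i^2sE_i=E_i$.

The quotient $\mathcal A/\mathcal AF\mathcal A$ is the Hecke algebra $H(e,e,3)$. It is defined over $\mathbb Q(m)$, and is semisimple of dimension $6e^2$ (see [Ne, Theorem 4.2.1]; it specializes to the group algebra at $m=0$).

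Put $Z=\delta^2$. By Lemma 2.1, $Z$ commutes with $s$, we have $Zt_k=t_{k+3}Z$, and $Z^e$ is central. Now
$$t_{k+2}s\cdot Dst_kF=l^{-1}t_{k+2}st_{k+1}st_kF=l^{-1}DsDF=FZ.$$
Since $Dst_kF\in E_{k+2}\mathcal A$, left multiplication by $st_{k+2}$ gives
$$Dst_kF=st_{k+2}FZ.\tag{8}$$

### 5.2 Constructing Krammer's representations

Let $K$ be the $\mathbb K$-space with basis $\xi_0,\dots,\xi_{e-1}$, and extend the indices by $\xi_{k+e}=\kappa\xi_k$. Put $\varepsilon_0=d$. For $0<k<e$, let $\varepsilon_k=\varepsilon$ if $k$ is even. If $k$ is odd, let $\varepsilon_k=\kappa$ for $e$ odd and $\varepsilon_k=0$ for $e$ even. For $0\le k<e$, define
$$X\xi_k=\xi_{k+1},\qquad E\xi_k=\varepsilon_k\xi_0,\qquad T\xi_k=l\kappa\,\xi_{e-k}+m\sum_{i=k+1}^{e-1}(\xi_{2i-k}-\varepsilon_i\xi_{i-k}).$$

**Lemma 5.1.** *We have $T\xi_0=l^{-1}\xi_0$, $\;T^{-1}=T+m-mE$ and $TX^{-1}T=X$.*

*Proof.* For $k=0$, the sum is $0$ if $e$ is odd and $\kappa\xi_0$ if $e$ is even. This gives the first equality.

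Put $T'=T+m-mE$, so that $T'\xi_0=l\xi_0$. The definition gives $T\xi_{k-1}=XT'\xi_k$ for $1\le k\le e$, that is, $TX^{-1}=XT'$. Let $U=TT'$. Then
$$X^{-1}UX=T'T=U+m(TE-ET)=U+\xi_0\otimes\chi$$
for some linear form $\chi$. Since $U\xi_0=\xi_0$, induction gives $U\xi_k=\xi_k+\sum_{i<k}\chi(\xi_i)\xi_{k-i}$. Taking $k=e$ shows that $\chi=0$. Hence $U=1$. ∎

Choose $\omega\in\mathbb K$ with $\omega^e=\kappa$. Define a linear form on $K$ by $\psi(\xi_k)=\omega^k$, and put $\Pi\xi=\xi-\psi(\xi)\xi_0$. Let $V_\omega=K\oplus K\oplus K$. We write $(\xi)_j$ for $\xi$ in the $j$-th summand, and set $y=(\xi_0)_3$ and $c=m/l$. Define
$$\begin{aligned}
t(\xi)_1&=(T\xi)_1,& t(\xi)_2&=(\xi)_3,& t(\xi)_3&=(\xi)_2-m(\xi)_3+c\,\psi(T^{-1}\xi)(\xi_0)_1,\\
s(\xi)_1&=(\xi)_2,& s(\xi)_3&=(T\xi)_3,& s(\xi)_2&=(\xi)_1-m(\xi)_2+c\,\psi(\xi)y.
\end{aligned}$$
Let $X$ act on the first two summands as it does on $K$, and put
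$$X(\xi)_3=\omega(\xi)_3-m(X\Pi\xi)_2-m(X\Pi T^{-1}\xi)_1.$$

**Proposition 5.2.** *The operators $s$ and $t_i=X^itX^{-i}$ make $V_\omega$ a simple $\mathcal A$-module. We have $FV_\omega=\mathbb Ky$ and $Zy=\omega^2y$.*

*Proof.* *The group relations.* First, $sty=(\xi_0)_1$. Using this and Lemma 5.1, both $sts$ and $tst$ send $(\xi)_1$ to $(T\xi)_3$, send $(\xi)_2$ to $t(T\xi)_3$, and send $(\xi)_3$ to
$$(T\xi)_1-m(T\xi)_2-m(T^2\xi)_3+c\,\psi(\xi)(\xi_0)_2+c\,\psi(T\xi)y.$$
The relation $Xs=sX$ follows from $Xy=\omega y$, $\psi X=\omega\psi$ and $\Pi T^{-1}=\Pi T+m\Pi$. Since $\Pi K=(X-\omega)K$, each $(\xi)_3$ can be corrected by vectors of the first two summands to lie in $\ker(X-\omega)$. Hence $X^e=\kappa$.

Let $Y=(X^{-1}t)^2$, so that $t_1t_0=X^2Y$. It remains to show that $Y$ equals $Y'=XYX^{-1}=tYt^{-1}$. On the first summand, $Y=1$. Next,
$$\omega\,tX^{-1}(\xi)_3=(\xi)_2+m(\xi)_1-m\psi(\xi)y=s^{-1}(\xi)_1.$$
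So $Y(\xi)_2=\omega^{-1}s^{-1}(X^{-1}\xi)_1$, and $Y=Y'$ on the second summand.

The operator $E_0$ has image $\mathbb K(\xi_0)_1$, and $t^{-1}=t+m-mE_0$. Moreover,
$$E_0(\xi)_2=\psi(T^{-1}\xi)(\xi_0)_1,\qquad E_0s^{-1}(\xi)_1=\psi(T\xi)(\xi_0)_1.$$
Since $TX^{-1}=XT^{-1}$, we get $E_0Yu=E_0u$ for $u$ in the second summand. Therefore
$$Ytu=(t^{-1}-m)Yu+mE_0u=tYu=Y'tu.$$
This proves $Y=Y'$ on the third summand.

*The relations of $\mathcal A$.* We have $E_0s(\xi_0)_1=l(\xi_0)_1$, and conjugation by $sts$ and $X$ gives (R1). The images of the $E_i$ lie in the first summand, where $D=X^2$. This gives (R2) and the first part of (R3). For $e$ even, $t_0$ and $t_1$ preserve the parity of the indices in $K$, and $E_i$ kills $\xi_k$ when $k-i$ is odd. This gives the rest of (R3).

*Simplicity.* Conjugating $E_0$ by $ts$ shows that $FV_\omega=\mathbb Ky$. We have $st_ky=\omega^{-k}(\xi_k)_1$. So $y$ generates $V_\omega$, and (8) gives $Zy=\omega^2y$. Hence $Z^e$ acts on $V_\omega$ as $\kappa^2$.

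A proper submodule does not contain $y$, so it is killed by $F$. It is then a module over $H(e,e,3)$, on which the eigenvalues of $Z^e$ are algebraic over $\mathbb Q(m)$. Since $\kappa^2$ is not, the submodule is zero. ∎

### 5.3 The structure of BMW(e,e,3)

Let $\Lambda=\mathbb K[Z^{\pm1}]$ act on $\mathcal AF$ on the right. Put $L_k=st_kF\Lambda$ and $\mathcal K=\sum_kL_k$. By (8), $DL_k=L_{k+2}$.

**Lemma 5.3.** *We have $E_j\mathcal K\subset L_j$ and $\mathcal AF=\mathcal K+s\mathcal K+t_0s\mathcal K$.*

*Proof.* We prove by induction on $i\le e/2$ that, for all $j$,
$$E_jL_{j\pm i}\subset L_j,\qquad t_j^{\pm1}L_{j\pm i}\subset\sum_{|i'|\le i}L_{j+i'}.$$
This is clear for $i=0$. For $i>0$, the identities $t_j=Dt_{j-1}^{-1}$ and $t_j^{-1}=D^{-1}t_{j+1}$ give
$$t_jL_{j-i}\subset\sum_{2-i\le i'\le i}L_{j+i'},\qquad t_j^{-1}L_{j+i}\subset\sum_{-i\le i'\le i-2}L_{j+i'}.$$
Multiplying by $E_j$ shows that $E_jL_{j+i}\subset L_j$ if and only if $E_jL_{j-i}\subset L_j$. One of these inclusions is given by (R2) if $i$ or $e-i$ is even, and by (R3) otherwise. The relation $t_j^{-1}=t_j+m-mE_j$ completes the induction step.

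Thus $\mathcal K$ is stable under the $t_j^{\pm1}$. We also have
$$F\mathcal K\subset F\Lambda=t_jsL_j,\qquad E_js\mathcal K=E_jFt_j^{-1}\mathcal K\subset L_j.$$
With $st_0s=t_0st_0$, this shows that $\mathcal N=\mathcal K+s\mathcal K+t_0s\mathcal K$ is stable under $s^{\pm1}$ and $t_0^{\pm1}$.

Since $ZL_k=L_{k+3}$, we have $sDs\mathcal K=\mathcal K$. Hence $t_1t_0s\mathcal K=s^{-1}\mathcal K\subset\mathcal N$. Finally,
$$t_1^{-1}s\mathcal K\subset t_1^{-1}(s^{-1}\mathcal K+\mathcal K+F\Lambda)=t_0s\mathcal K+\mathcal K+sL_1\subset\mathcal N,$$
so $t_1s\mathcal K\subset\mathcal N$. Thus $\mathcal N$ is a submodule containing $F$. ∎

**Lemma 5.4.** *The space $F\Lambda$ has dimension at most $e^*$.*

*Proof.* For $e$ even, (8) and (R3) give $FZ^{e/2}=\kappa F$.

Let $e=2h+1$. We show that $FZ^e=l^{-2}F$. Let $\Lambda'$ be obtained from $\Lambda/\mathrm{Ann}(F)$ by freely adjoining a square root $\Omega$ of $Z$, and extend scalars to $\Lambda'$. Put $\eta_k=st_kF\Omega^k$. Each $\eta_k$ spans a free $\Lambda'$-module, and
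$$D\eta_k=\eta_{k+2},\qquad\eta_{k+e}=\Omega^e\eta_k.$$
By Lemma 5.3, $E_j\eta_{j+k}=c_k\eta_j$ for some $c_k\in\Lambda'$. The two displayed relations show that $c_k$ does not depend on $j$, as $e$ is odd. We have $c_0=d$ and $c_{k+e}=\Omega^ec_k$.

Induction on $k\ge1$, using $t_j=D(t_{j-1}+m-mE_{j-1})$, gives
$$t_j\eta_{j-k}=l\eta_{j+k}+m\sum_{i=1}^{k-1}(\eta_{j+k-2i}-c_{-i}\eta_{j+k-i}).$$
Multiplying by $E_j$, we get a recursion familiar from affine BMW algebras:
$$l^{-1}c_{-k}=lc_k+m\sum_{i=1}^{k-1}(c_{k-2i}-c_{-i}c_{k-i}).$$
Let $\chi_k$ be $1$ for $k$ even and $0$ for $k$ odd. In terms of $p_k=l(c_k-\chi_k)$ and $q_k=l^{-1}(c_{-k}-\chi_k)$, this reads
$$q_k=p_k+\tfrac{mk}2\chi_k-m\sum_{i=1}^{k-1}q_ip_{k-i}.$$

Put $u=l^{-1}\Omega^{-e}$ and $\theta=u^2$. For $0<k<e$, relation (R2) gives $p_k=0$ if $k$ is even and $q_k=u$ if $k$ is odd. In this range, therefore, $p_{2j+1}=uP_j$ and $q_{2j}=Q_j$, where $P_j,Q_j\in\mathbb Z[m,\theta]$ are defined by
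$$P_j=1+m\sum_{i=1}^jQ_iP_{j-i},\qquad Q_j=m\sum_{i=0}^{j-1}(1-\theta P_i).$$
By induction, $P_j=1+(1-\theta)\tilde P_j$ and $Q_j=(1-\theta)\tilde Q_j$ for polynomials $\tilde P_j,\tilde Q_j$.

The equality $c_{2j+1-e}=\Omega^{-e}c_{2j+1}$ reads $1+lQ_{h-j}=\theta P_j$. For $j=0$ and $j=h-1$, it gives
$$(1-\theta)(1+l\tilde Q_h)=0,\qquad(1-\theta)(1+lm-\theta\tilde P_{h-1})=0.$$
It suffices to show that the two second factors, as polynomials in $\theta$, have no common root in $\mathbb K$.

A common root would be transcendental over $\mathbb Q(m)$, because $l$ is. Eliminating $l$, we would obtain the polynomial identity $m+(\theta\tilde P_{h-1}-1)\tilde Q_h=0$. At $\theta=0$ it gives $m-mh=0$, so $h=1$. But $\tilde P_0=0$, and $1+lm$ has no root. Hence $\theta=1$ in $\Lambda'$, as required. ∎

*Proof of Theorem C.* By Lemmas 5.3 and 5.4, $\dim\mathcal AF\le3ee^*$. The scalar $\omega^2$ takes $e^*$ values. So Proposition 5.2 gives $e^*$ pairwise nonisomorphic simple quotients of $\mathcal AF$, each of dimension $3e$. Hence $\mathcal AF$ is their direct sum. As a left module, $I=\mathcal AF\mathcal A$ is then a sum of copies of these modules.

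The central element $Z^e$ acts on $I$ as $\kappa^2$, which is not one of its eigenvalues on $\mathcal A/I$. Some polynomial in $Z^e$ therefore lies in $I$ and acts on $I$ as the identity. Thus $\mathcal A\cong H(e,e,3)\times I$. The algebra $I$ is semisimple, with exactly $e^*$ simple modules, all of dimension $3e$. ∎

### 5.4 Identifying $\rho_3$

Let $e=3$, so that $\gamma=0$, and choose $\lambda\in\mathbb K$ with $\lambda^3=l$. In the representation of Section 2, substitute
$$\sigma=-m/\lambda,\qquad\pi=-\lambda^{-2},$$
and put $\rho_\lambda(g)=\lambda^{\ell(g)}\rho(g)$. These values of $\sigma,\pi$ are algebraically independent, and $\det\rho_\lambda(g)=\pm\lambda^{-3\ell(g)}$. So $\rho_\lambda$ is faithful, by Theorem 4.3.

By §2.2 and (5), the operator
$$E_0=\tfrac lm\lambda^2(A^2-\sigma A+\pi)$$
has image $\mathbb Kx_0$, and $\lambda Ax_0=l^{-1}x_0$. The operator $A^2-\sigma A+\pi$ sends both $A_1x_0=y_0$ and $A_2x_0=x_{-2}$ to $\sigma\pi x_0$. Hence $E_0a_1E_0=E_0a_2E_0=lE_0$ in $\rho_\lambda$. The pair $(a_0,a_1)$ is conjugate to $(s,t_0)$ and to $(t_0,s)$. After conjugating by powers of $R^2$, we obtain (R1) and (R2).

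Thus $\rho_\lambda$ is a nine-dimensional $\mathcal A$-module on which $F\ne0$, so it is simple by Theorem C. On it, $Z$ acts as $\lambda^{-2}$. The three choices of $\lambda$ therefore give all three simple modules on which $F\ne0$. Neaime's $\rho_3$ is such a module [Ne, §5.4], so it is faithful. This completes the proof of Theorem A. ∎
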